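\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{\bf The Bowers--Stephenson conjecture in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Guo, Luo and Xu, a Euclidean or hyperbolic inversive distance circle packing on a closed surface is determined by its cone angles. We show that this is special to dimension two. Every closed PL manifold of dimension at least three carries, in each of the three background geometries, arbitrarily many sphere packings with the same inversive distances, all greater than $1$, and the same cone angle along every face of codimension two. The construction also disproves a uniqueness statement for vertex scalings of $3$-manifolds suggested by Pinkall and Springborn, and extends the Ma--Schlenker counterexample to round spheres of every dimension. In the opposite direction, we prove that packings of closed flat and hyperbolic manifolds of any dimension are infinitesimally rigid whenever the triangulation is regular, with no Delaunay condition on the packing.
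\end{abstract}

\section{Introduction}

\subsection{Background}

Bowers and Stephenson \cite{BS} extended Thurston's circle packings \cite{T} by allowing adjacent circles to be disjoint, with a prescribed inversive distance $I$ on each edge. They conjectured that such packings are rigid. For $I\geq0$, in Euclidean and hyperbolic background geometry, Guo \cite{Guo} proved this infinitesimally and Luo \cite{L2} proved it globally. Xu \cite{X1} extended both results to $I>-1$ under the condition
\begin{equation}\label{structure}
I_{ij}+I_{ik}I_{jk}\geq0,\qquad I_{ik}+I_{ij}I_{jk}\geq0,\qquad I_{jk}+I_{ij}I_{ik}\geq0
\end{equation}
on every triangle $ijk$. On the round $2$-sphere the conjecture is false, by examples of Ma and Schlenker \cite{MS}; see also \cite{BB}. There it holds within classes of convex packings \cite{BBP,BBL}.

Much subsequent work has aimed to carry this theory to higher dimensions. Cooper and Rivin \cite{CR} introduced tangential sphere packings on $3$-manifolds, and Xu \cite{X2} proved that they are determined by their solid angles. Glickenstein \cite{G} developed the variational theory of general discrete conformal structures in dimension three, which include inversive distance packings. The rigidity of packings by overlapping spheres was studied by He and Xu \cite{HX} and by He, Xu and Zheng \cite{HXZ}; further recent rigidity results are in \cite{HHL,GP}. Pinkall and Springborn \cite{PS} proved a Liouville theorem for vertex scalings \cite{L1} of locally Delaunay domains in $\R^d$, $d\geq3$. Vertex scaling is the limit of inversive distance packing as $I\to\infty$. They also suggested \cite[Section 1]{PS} that, by analogy with \cite{CR,X2}, a piecewise flat $3$-manifold may be determined within its vertex scaling class by its solid angles.

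We treat the case of disjoint spheres, for which inversive distances were introduced. In every dimension $d\geq3$ rigidity fails, even if one prescribes the entire curvature and not only one number per vertex. We then show that infinitesimal rigidity survives for a large class of nonsingular metrics.

\subsection{Inversive distance sphere packings}

Let $M$ be a closed PL manifold of dimension $d$, with a simplicial PL triangulation $\T$ having vertex set $V$ and edge set $E$. A \emph{weight} is a function $I:E\to(-1,\infty)$. Radii $r:V\to\R_{>0}$ determine edge lengths by
\begin{equation}\label{lengths}
\begin{aligned}
l_{ij}^2&=r_i^2+r_j^2+2I_{ij}r_ir_j,\\
\cosh l_{ij}&=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j,\\
\cos l_{ij}&=\cos r_i\cos r_j-I_{ij}\sin r_i\sin r_j
\end{aligned}
\end{equation}
in Euclidean, hyperbolic and spherical background geometry respectively. In the last case we take $r_i<\pi/2$. The inequality $I_{ij}>1$ means that $l_{ij}>r_i+r_j$, so that the balls at $i$ and $j$ are disjoint along the edge. A weight $I>1$ satisfies (\ref{structure}).

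We call $r$ a \emph{sphere packing metric} if these lengths make every $d$-simplex a nondegenerate simplex of the model space. Its \emph{curvature} assigns to each $(d-2)$-simplex $\tau$ the number
$$K_\tau=2\pi-\sum_{\sigma\supset\tau}\theta_{\tau,\sigma},$$
where $\theta_{\tau,\sigma}$ is the dihedral angle at $\tau$ of the $d$-simplex $\sigma$. For $d=2$ this is the combinatorial curvature of \cite{Guo,L2,X1}. For $d=3$, the Gauss--Bonnet formula on the link shows that the solid angle at a vertex $i$ is $4\pi-\sum_{e\ni i}K_e$. So $K$ determines the scalar curvature of Cooper and Rivin.

Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a closed PL manifold of dimension $d\geq3$ and let $k\geq1$. In each of the three background geometries there are a triangulation $\T$ of $M$, a weight $I>1$, and $2^k$ sphere packing metrics on $(M,\T,I)$ that have the same curvature $K$ and no two of which are proportional.

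Moreover, given any polyhedral metric $g$ on $M$ in that geometry, all these metrics can be chosen to agree with $g$ outside $k$ simplices of arbitrarily small diameter.
\end{theorem}

Two piecewise flat metrics $l,l'$ on $\T$ differ by a \emph{vertex scaling} if $l'_{ij}=e^{(u_i+u_j)/2}l_{ij}$ for some $u:V\to\R$. The next theorem disproves the statement suggested in \cite{PS}.

\begin{theorem}\label{scaling}
For every closed $3$-manifold and every $k$, there is a triangulation carrying $2^k$ pairwise non-proportional piecewise flat metrics that differ by vertex scalings and have the same cone angle along every edge. In particular they have the same solid angle at every vertex.
\end{theorem}

\begin{remark}
In both theorems the radii, or scale factors, change only at vertices all of whose incident $(d-2)$-simplices have zero curvature. For $d=3$ the metrics therefore also have the same scalar curvature in the sense of \cite{G}, which weights each $K_e$ by a partial edge length. Champion, Glickenstein and Young \cite{CGY} found a different phenomenon on the double tetrahedron, namely non-uniqueness of metrics of constant normalized scalar curvature.
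\end{remark}

In spherical geometry we also obtain counterexamples with $K=0$. The case $n=2$ below is due to Ma and Schlenker \cite{MS}.

\begin{theorem}\label{round}
For every $n\geq2$ the round sphere $S^n$ carries two families of $2n+2$ pairwise disjoint balls with the following properties. The centers of each family span a geodesic triangulation of $S^n$ isomorphic to the boundary of the cross-polytope. Corresponding edges have equal inversive distances. No M\"obius transformation takes each ball of the first family to the corresponding ball of the second.
\end{theorem}

A geodesic triangulation of a flat or hyperbolic manifold is \emph{regular} if it is cut out by a strictly convex piecewise linear function; see Definition \ref{regular}. This condition does not involve the radii. For instance, every affine image of a strictly Delaunay triangulation of a flat torus is regular, however distorted it is.

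\begin{theorem}\label{positive}
Let $d\geq3$ and let $I>-1$ satisfy (\ref{structure}) on every triangle of $\T$. Let $r$ be a Euclidean or hyperbolic sphere packing metric on $(M,\T,I)$ that makes $M$ a flat or hyperbolic manifold, and suppose that $\T$ is regular for this metric.
\begin{description}
\item[(1)] In the Euclidean case, the kernel of $dK$ at $r$ is spanned by the scaling direction.
\item[(2)] In the hyperbolic case, $dK$ is injective at $r$.
\end{description}
Consequently $(M,\T,I)$ has only finitely many such packings, up to scaling in the Euclidean case.
\end{theorem}

\begin{remark}
The metrics in Theorem \ref{main} are singular, as they must be on a general manifold. We have not decided whether a closed Euclidean or hyperbolic packing with $K=0$ is globally unique. Nor have we decided whether regularity can be dropped from Theorem \ref{positive}.
\end{remark}

Several ingredients come from earlier work. For $d=3$ the polyhedron of Section \ref{sec:cross} is Sch\"onhardt's twisted octahedron \cite{Sch}, on which \cite{MS} and \cite{BB} are based. Turning an infinitesimal flex into two isometric polyhedra is Pogorelov's device; see \cite{I1}. Izmestiev \cite{I2} doubled an infinitesimally flexible polyhedron, with opposite flexes on the two halves, to construct flexible cone-manifolds. Here we construct, in every dimension, a flex that moves all vertices away from an interior point at the same rate. This makes the doubling a change of only two radii, which can be performed inside one simplex of an arbitrary manifold. The proof of Theorem \ref{positive} combines the two-dimensional lemmas of \cite{Guo,X1} with Minkowski weights in the sense of McMullen \cite{Mc}.

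\subsection{Plan of paper}

Section \ref{sec:cross} constructs the twisted cross-polytope and its flex. Section \ref{sec:non} proves Theorems \ref{main}, \ref{scaling} and \ref{round}. Section \ref{sec:pos} proves Theorem \ref{positive} and is independent of the other two.

\section{Twisted cross-polytopes}\label{sec:cross}

Throughout, $d\geq3$. Let $L$ be the boundary complex of the $d$-dimensional cross-polytope. Its vertices are $X_1,\dots,X_d,Y_1,\dots,Y_d$, and its simplices are the sets containing no pair $\{X_j,Y_j\}$. We write $f$ for the facet $X_1\cdots X_d$.

\subsection{An inscribed star-shaped realization}

A realization of $L$ by vectors $x_1,\dots,x_d,y_1,\dots,y_d$ in $\R^d$ is \emph{star-shaped} if every vector of $\R^d$ has exactly one expression $\sum_j(s_jx_j+s_j'y_j)$ with $s_j,s'_j\geq0$ and $s_js'_j=0$. Equivalently, the cones over the simplices of $L$ form a complete simplicial fan. We use the following classical criterion.

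\begin{theorem}[\cite{STW}; see \cite{CPS}, Theorem 3.3.7]\label{Pmatrix}
Let $x_1,\dots,x_d$ be a basis and $y_j=-\sum_kB_{jk}x_k$. The realization is star-shaped if and only if all principal minors of $B$ are positive.
\end{theorem}

In particular, being star-shaped is an open condition.

Let $n\geq3$ be the odd number in $\{d-1,d\}$. Let $S$ be the skew-symmetric $n\times n$ matrix with $S_{jk}=1$ when $k-j\equiv1,\dots,\frac{n-1}2\pmod n$. Its off-diagonal entries are $\pm1$ and its row sums vanish. Write $\one$ for a column of ones. For $\beta>0$ set $B_0=S+\beta\one\one^T$ and
$$B=B_0\quad(d\text{ odd}),\qquad
B=\begin{pmatrix}B_0&0\\2\beta\one^T&\beta\end{pmatrix}\quad(d\text{ even}).$$
In both cases
\begin{equation}\label{symB}
B+B^T=2\beta\one\one^T.
\end{equation}

\begin{lemma}\label{minors}
All principal minors of $B$ are positive.
\end{lemma}

\begin{proof}
By the block triangular form it suffices to treat $B_0$. For a principal submatrix $S'$ of $S$ we have
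$$\det(S'+\beta\one\one^T)=\det S'+\beta\det\begin{pmatrix}S'&\one\\-\one^T&0\end{pmatrix}.$$
Both matrices on the right are skew-symmetric with off-diagonal entries $\pm1$. One has odd size, so its determinant is zero. The other has even size $2h$. Its Pfaffian is a sum of $(2h-1)!!$ terms $\pm1$, hence is odd, and its determinant is positive.
\end{proof}

Put $b_j=\sum_kB_{jk}$ and $a_j=\sum_kB_{jk}^2-b_j^2$.

\begin{lemma}\label{inscribed}
For small $\beta>0$ there are a number $\mu>\max_jb_j$ and a basis $x_1,\dots,x_d$ of unit vectors in Euclidean $\R^d$ such that the vectors
$$y_j=-\frac1{\mu-b_j}\sum_kB_{jk}x_k$$
are also unit vectors. The products $x_j\cdot x_k$, $j\neq k$, all equal one number $1-\theta\in(0,1)$. The resulting realization of $L$ is star-shaped.
\end{lemma}

\begin{proof}
For $j\leq n$ we have $b_j=n\beta$ and $a_j=(n-1)(1-n\beta^2)$. If $d$ is even, the last row has $b_d=(2n+1)\beta$ and $a_d=-4n^2\beta^2$. So with
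$$m=\frac{(n-1)(1-n\beta^2)+4n^2\beta^2}{2(n+1)\beta},$$
the number $\gamma=a_j+2mb_j$ does not depend on $j$. Set $\theta=\gamma/m^2$ and $\mu=\gamma/m$. As $\beta\to0$,
$$m\beta\to\frac{n-1}{2(n+1)},\qquad\gamma\to\frac{(n-1)(2n+1)}{n+1},\qquad\frac\mu\beta\to2(2n+1).$$
Hence $0<\theta<1$ and $\mu>\max_jb_j$ for small $\beta$.

The matrix $(1-\theta)\one\one^T+\theta\,\mathrm{Id}$ is positive definite. Choose $x_1,\dots,x_d$ with this Gram matrix. Since $\theta m=\mu$ and $\theta\gamma=\mu^2$,
$$\Big|\sum_kB_{jk}x_k\Big|^2=b_j^2+\theta a_j=b_j^2+\theta(\gamma-2mb_j)=(\mu-b_j)^2.$$
Thus $|y_j|=1$. Rescaling the $y_j$ by positive numbers does not change the cones, so the last assertion follows from Lemma \ref{minors} and Theorem \ref{Pmatrix}.
\end{proof}

\subsection{An infinitesimal flex}

Fix the data of Lemma \ref{inscribed}. Let $t$ be the vector with $t\cdot x_k=1$ for all $k$. Explicitly,
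\begin{equation}\label{t}
t=\frac{x_1+\dots+x_d}{d-\theta(d-1)}.
\end{equation}
Its coefficients are positive and their sum exceeds $1$. So $t$ lies in the open cone over the facet $f$, strictly beyond the hyperplane of $f$.

Let $L'$ be the stellar subdivision of $L$ at $f$, with new vertex $W$. Since $d\geq3$, every edge of $L$ is an edge of $L'$. Define positions of the vertices of $L'$ by $p_{X_j}=x_j$, $p_{Y_j}=y_j$ and $p_W=t$.

\begin{lemma}\label{flex}
There are vectors $v_i$, indexed by the vertices of $L'$, such that
\begin{align}
p_i\cdot v_i&=|p_i|^2&&\text{for every vertex }i,\label{radial}\\
(p_i-p_j)\cdot(v_i-v_j)&=0&&\text{for every edge }ij\text{ of }L',\label{edge}\\
(p_{Y_j}-p_{X_j})\cdot(v_{Y_j}-v_{X_j})&>0&&\text{for }j=1,\dots,d.\label{diagonal}
\end{align}
\end{lemma}

\begin{proof}
Put $n_j=\mu-b_j$ and $z=-\mu B^{-1}\one$, and consider the matrix
$$\omega=\one z^T-z\one^T+zz^T-\frac{\mu^2}\beta B^{-1}.$$
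By (\ref{symB}),
$$\tfrac12(B^{-1}+B^{-T})=\beta B^{-1}\one\one^TB^{-T}=\frac{\beta}{\mu^2}zz^T,$$
so $\omega$ is skew-symmetric. Using $Bz=-\mu\one$ we find
\begin{equation}\label{Bomega}
(B\omega)_{jk}=\mu-n_jz_k-\frac{\mu^2}\beta\delta_{jk}.
\end{equation}

Let $w$ be the vector with $w\cdot x_k=z_k$, and let $\Omega$ be the skew-adjoint map with $x_k\cdot\Omega x_l=\omega_{kl}$. Then
$$t\cdot y_j=-\frac{b_j}{n_j},\qquad w\cdot y_j=\frac\mu{n_j},\qquad x_k\cdot\Omega y_j=\frac{(B\omega)_{jk}}{n_j}.$$
Define
$$v_{X_k}=v_W=t,\qquad v_{Y_j}=t+w+\Omega y_j.$$
Equation (\ref{radial}) is clear at $X_k$ and at $W$. At $Y_j$ it reads $(\mu-b_j)/n_j=1$.

The vertices $X_1,\dots,X_d,W$ move by one translation, and $Y_1,\dots,Y_d$ move by one infinitesimal isometry. This gives (\ref{edge}) within each of these two groups. The vertex $W$ is adjacent to no $Y_j$. Finally, by (\ref{Bomega}),
$$(y_j-x_k)\cdot(w+\Omega y_j)=\frac\mu{n_j}-z_k-\frac{(B\omega)_{jk}}{n_j}=\frac{\mu^2}{\beta n_j}\delta_{jk}.$$
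This proves the remaining cases of (\ref{edge}), and also (\ref{diagonal}).
\end{proof}

\section{Non-rigidity of sphere packings}\label{sec:non}

\subsection{A replacement for a single simplex}

Take two new vertices $A,A'$ and form the complex
$$\mathcal B=(A*L')\cup(A'*L),$$
where $*$ denotes the join. It is obtained from the suspension $\{A,A'\}*L$ by subdividing the facet $A*f$ at $W$ and then deleting the interior of the $d$-simplex $\sigma=W*f$. Thus $\mathcal B$ is a PL ball with boundary $\partial\sigma$. Every simplex of $\mathcal B$ not contained in $\partial\sigma$ has a vertex outside $\sigma$. So replacing a $d$-simplex of a triangulation of $M$ by $\mathcal B$ gives another simplicial triangulation of $M$.

To treat the three geometries together, write
$$c(\ell)=\cos(\sqrt\kappa\,\ell),\qquad s(\ell)=\frac{\sin(\sqrt\kappa\,\ell)}{\sqrt\kappa},\qquad q(\ell)=\frac{2(1-c(\ell))}\kappa$$
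for $\kappa\in\R$, with the limiting values $1,\ell,\ell^2$ at $\kappa=0$. Let $\mathbb X_\kappa\subset\R^d$ be the projective model of the space of curvature $\kappa$ centered at $0$; for $\kappa>0$ it represents an open hemisphere. Its geodesics are straight segments. For $\kappa\neq0$ its distance is given by
\begin{equation}\label{projective}
c(\mathrm{dist}(x,y))=\frac{1+\kappa\,x\cdot y}{\sqrt{(1+\kappa|x|^2)(1+\kappa|y|^2)}},
\end{equation}
and it tends to the Euclidean distance as $\kappa\to0$.

\begin{definition}\label{pair}
An \emph{isometric pair} in $\mathbb X_\kappa$ consists of two placements $i\mapsto\xi_i^\pm$ of the vertices of $L'$ such that:
\begin{description}
\item[(a)] both restrict to star-shaped realizations of $L$;
\item[(b)] in both, $W$ lies in the open cone over $f$, strictly beyond the hyperplane of $f$;
\item[(c)] every edge of $L'$ has the same length in the two placements.
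\end{description}
\end{definition}

An isometric pair defines two polyhedral metrics $l^+,l^-$ on $\mathcal B$. For $l^\pm$, we realize $A*L'$ as the cone from $0$ over the placement $\xi^\pm$, and $A'*L$ as the cone from $0$ over the placement $\xi^\mp$. The two cones fit together by (c). Also by (c), the simplex $\sigma$ has the same shape in both placements.

\begin{lemma}\label{angles}
The metrics $l^+$ and $l^-$ agree on $\partial\mathcal B$. They have the same sum of dihedral angles at every $(d-2)$-simplex $\tau$ of $\mathcal B$, and this sum is $2\pi$ if $\tau$ contains $A$ or $A'$.
\end{lemma}

\begin{proof}
The first assertion is (c). By (a) and (b), each of the two cones is an embedded neighborhood of $0$ in $\mathbb X_\kappa$. This gives the sum $2\pi$ when $\tau$ contains $A$ or $A'$.

Otherwise $\tau$ belongs to $L'$. Let $P^\pm$ be the cone from $0$ over $L$ in the placement $\xi^\pm$, and let $\varphi^\pm(\tau)$ be its interior angle along $\tau$. Let $\delta(\tau)$ be the dihedral angle of $\sigma$ at $\tau$. Each of these is taken to be $0$ if $\tau$ is not a face of the polyhedron concerned. By (b), the cone over $L'$ is the union of $P^\pm$ and $\sigma$, which have disjoint interiors. So the angle sum at $\tau$ for $l^\pm$ is
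$$\varphi^\pm(\tau)+\delta(\tau)+\varphi^\mp(\tau),$$
which does not depend on the sign.
\end{proof}

\begin{lemma}\label{local}
In each background geometry there is an isometric pair for which $l^+$ and $l^-$ are sphere packing metrics with the same weight $I>1$. Their radii differ at $A$ and at $A'$ and agree at all other vertices. All edge lengths and radii can be made arbitrarily small.
\end{lemma}

\begin{proof}
Take $p_i,v_i$ from Lemma \ref{flex}. For small $\varepsilon>0$ and $|\kappa|$ put
$$\xi_i^\pm=\frac{p_i\pm\varepsilon v_i}{1\mp\varepsilon\kappa\,p_i\cdot v_i}.$$
Conditions (a) and (b) are open and hold at $\varepsilon=0$, by Lemma \ref{inscribed} and (\ref{t}). For $\kappa=0$, condition (c) follows at once from (\ref{edge}). For $\kappa\neq0$ consider
$$G_{ij}^\pm=(1\mp\varepsilon\kappa\,p_i\cdot v_i)(1\mp\varepsilon\kappa\,p_j\cdot v_j)+\kappa(p_i\pm\varepsilon v_i)\cdot(p_j\pm\varepsilon v_j).$$
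The part of $G^\pm_{ij}$ that is odd in $\varepsilon$ equals $\mp\varepsilon\kappa(p_i-p_j)\cdot(v_i-v_j)$. It vanishes when $i=j$ and when $ij$ is an edge. The right side of (\ref{projective}) at $(\xi_i^\pm,\xi_j^\pm)$ is $G^\pm_{ij}/\sqrt{G^\pm_{ii}G^\pm_{jj}}$, so (c) holds.

We now choose radii. In curvature $\kappa$, the relation (\ref{lengths}) reads
\begin{equation}\label{unified}
q(l_{ij})=q(r_i)+c(r_i)q(r_j)+2I_{ij}s(r_i)s(r_j).
\end{equation}
Set $\rho_\pm=\varepsilon(1\pm2\varepsilon)$. For each vertex $i$ of $L'$ we seek $r_i>0$ and $I_i$, independent of the sign, with
\begin{equation}\label{system}
q(\mathrm{dist}(0,\xi_i^\pm))=q(\rho_\pm)+c(\rho_\pm)\,q(r_i)+2s(\rho_\pm)\,I_is(r_i).
\end{equation}
These are two linear equations in the unknowns $q(r_i)$ and $I_is(r_i)$.

At $\kappa=0$ the system is nonsingular because $\rho_+\neq\rho_-$. By (\ref{radial}), its left side is then $(1\pm2\varepsilon)|p_i|^2+\varepsilon^2|v_i|^2$. The solution is
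$$r_i^2=\varepsilon^2\big(|v_i|^2+1-4\varepsilon^2\big),\qquad I_ir_i=\frac{|p_i|^2-2\varepsilon^2}{2\varepsilon}.$$
Thus all radii are positive and $O(\varepsilon)$, while the edge lengths stay bounded below. Fix $\varepsilon$ so small that every edge of $\mathcal B$ is longer than the sum of any two of the numbers $r_i,\rho_\pm$. By continuity, for all small $|\kappa|$ the system (\ref{system}) has a solution with $r_i>0$ satisfying the same strict inequalities.

Give the edges $Ai$ and $A'i$ the weight $I_i$. On an edge of $L'$, the length and the two radii do not depend on the sign, and we define the weight by (\ref{unified}). Then $l^\pm$ is the packing metric with radius $\rho_\pm$ at $A$, radius $\rho_\mp$ at $A'$, and radius $r_i$ at every other vertex $i$. The strict inequalities above say that $I>1$.

If $\kappa\neq0$, multiplying all lengths and radii by $\sqrt{|\kappa|}$ gives curvature $\pm1$ and preserves $I$. The result is arbitrarily small as $\kappa\to0$. If $\kappa=0$, we rescale freely.
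\end{proof}

\begin{remark}
The cone $A*L$ by itself carries two nonsingular packings with the same weight and the same boundary radii. In dimension two, with Euclidean or hyperbolic background, this cannot happen for $I\geq0$: the angle sum at a vertex is strictly decreasing in its radius \cite{Guo,L2}.
\end{remark}

\subsection{Packings on closed manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Polyhedral metrics on $M$ exist in each geometry, since one may make all simplices of a triangulation regular and small. Let $g$ be any of them. Subdivide its triangulation until there are $k$ distinct $d$-simplices $\Delta_1,\dots,\Delta_k$.

Apply Lemma \ref{local}, and place a congruent copy $\sigma_h$ of $\sigma$ in the interior of each $\Delta_h$. By making the data small, we may assume that the radii at the vertices of $\sigma_h$ are less than the distance from $\sigma_h$ to $\partial\Delta_h$.

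There is a geodesic triangulation of $\Delta_h$ that contains $\sigma_h$ and uses only the vertices of $\Delta_h$ and $\sigma_h$. To see this, work in a projective chart. Give the vertices of $\sigma_h$ height $0$, give those of $\Delta_h$ generic positive heights, and project the lower convex hull. The boundary of $\Delta_h$ is not subdivided, so we obtain a triangulation of $(M,g)$.

Replace each $\sigma_h$ by a copy of $\mathcal B$, and call the resulting triangulation $\T$. On these copies use the weight and the radii of Lemma \ref{local}. Give the remaining vertices radii so small that every edge outside the copies is longer than the sum of its two radii. Define $I$ on those edges by (\ref{lengths}), using the lengths of $g$. Then $I>1$ everywhere.

On each of the $k$ copies we may independently choose $l^+$ or $l^-$. A choice changes only the radii at the two interior vertices $A,A'$ of that copy. We therefore obtain $2^k$ distinct sphere packing metrics on $(M,\T,I)$. They agree at all other vertices, so no two are proportional. By Lemma \ref{angles} they have the same curvature. By construction they agree with $g$ outside $\sigma_1,\dots,\sigma_k$.
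\end{proof}

\subsection{Vertex scalings in dimension three}

\begin{proof}[Proof of Theorem \ref{scaling}]
We give an explicit isometric pair in $\R^3=\mathbb C\times\R$. Let
$$x_j=(e^{2\pi\mathrm ij/3},\,h),\qquad y_j=(-e^{\mathrm i\psi}e^{2\pi\mathrm ij/3},\,-h),\qquad j=1,2,3.$$
The two placements correspond to $\psi_\pm\in(0,\pi)$ and $h_\pm>0$ with
$$\cos\psi_\pm=\pm\tfrac13,\qquad4h_\pm^2=1\pm\tfrac13.$$
The edges $X_jX_k$ and $Y_jY_k$ have length $\sqrt3$. For $j\neq k$, the squared length of $X_jY_k$ is $2+4h^2-\cos\psi+\eta\sqrt3\sin\psi$, where $\eta=\pm1$ depends only on $j$ and $k$. It is the same in both placements.

The rotation by $\psi$ about the vertical axis takes $x_j$ to $-y_j$. In the basis $x_1,x_2,x_3$ its matrix is circulant with eigenvalues $1,e^{\pm\mathrm i\psi}$, hence orthogonal with determinant $1$. Its principal minors of sizes one and two therefore all equal $(1+2\cos\psi)/3>0$. By Theorem \ref{Pmatrix}, both placements are star-shaped.

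All six points have distance $R_\pm$ from $0$, where $R_+^2=4/3$ and $R_-^2=7/6$. Place $W$ at $(0,h_\pm+\zeta)$, with
$$\zeta=\frac{h_+R_--h_-R_+}{R_+-R_-}.$$
Here $\zeta>0$, because $h_+^2R_-^2=7/18$ and $h_-^2R_+^2=4/18$. We have obtained an isometric pair, and $(h_-+\zeta)/(h_++\zeta)=R_-/R_+$.

Passing from $l^+$ to $l^-$ thus multiplies every edge at $A$ by $R_-/R_+$, multiplies every edge at $A'$ by $R_+/R_-$, and fixes all other edges. As $A$ and $A'$ are not adjacent, this is the vertex scaling with $u_A=-u_{A'}=2\log(R_-/R_+)$ and $u=0$ elsewhere. Now insert $k$ small copies of $\mathcal B$ into a piecewise flat metric on $M$, as in the proof of Theorem \ref{main}, and apply Lemma \ref{angles}.
\end{proof}

\subsection{Packings of the round sphere}

\begin{proof}[Proof of Theorem \ref{round}]
Let $d=n+1$, and give $\R\times\R^d$ the form $\langle(a,x),(b,y)\rangle=x\cdot y-ab$. A vector $C=(a,x)$ with $a>0$ and $\langle C,C\rangle>0$ represents the ball $\{y\in S^n:x\cdot y\geq a\}$. Its center is $x/|x|$ and its radius is $\arccos(a/|x|)$. By (\ref{lengths}), the inversive distance of two such balls is
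$$-\frac{\langle C,C'\rangle}{\sqrt{\langle C,C\rangle\langle C',C'\rangle}}.$$

For each vertex $i$ of $L$ put $C_i^\pm=(\sqrt{1\pm2\varepsilon},\,p_i\pm\varepsilon v_i)$. Since $|p_i|^2=p_i\cdot v_i=1$,
$$\langle C_i^\pm,C_j^\pm\rangle=p_i\cdot p_j-1+\varepsilon^2v_i\cdot v_j\mp\varepsilon(p_i-p_j)\cdot(v_i-v_j).$$
In particular $\langle C_i^\pm,C_i^\pm\rangle=\varepsilon^2|v_i|^2>0$. As $\varepsilon\to0$ the balls shrink to the distinct points $p_i$. So for small $\varepsilon$ each family consists of pairwise disjoint balls, and by Lemma \ref{inscribed} its centers span a geodesic triangulation of $S^n$ isomorphic to $L$.

By (\ref{edge}), the two families have equal inversive distances along all edges. By (\ref{diagonal}), the inversive distance between the balls at $X_1$ and $Y_1$ is different in the two families. M\"obius transformations preserve inversive distance, so none takes one family to the other.
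\end{proof}

\section{Infinitesimal rigidity of flat and hyperbolic packings}\label{sec:pos}

\subsection{Balanced weights on the two-skeleton}

Let $M$ be a closed flat or hyperbolic $d$-manifold with a geodesic triangulation $\T$. Lift $\T$ to $\R^d$, or to the hyperboloid $\mathbb H^d\subset\R^{d,1}$.

\begin{definition}\label{regular}
In the flat case, $\T$ is \emph{regular} if there is a continuous function $\psi$ on $\R^d$ such that
\begin{itemize}
\item $\psi$ is affine on each $d$-simplex;
\item $\psi$ is strictly convex across each $(d-1)$-simplex;
\item $\psi\circ\gamma-\psi$ is affine for every deck transformation $\gamma$.
\end{itemize}
In the hyperbolic case we require the same of a function on the cone over $\mathbb H^d$, with cones over simplices in place of simplices and ``linear'' in place of ``affine''.
\end{definition}

If $e$ is an edge of a triangle $F$, let $\nu_{e,F}$ be the unit normal to $e$ that is tangent to $F$ and points into $F$.

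\begin{lemma}\label{weights}
If $\T$ is regular, there are numbers $c_F>0$, indexed by the triangles of $\T$, such that $\sum_{F\supset e}c_F\nu_{e,F}=0$ for every edge $e$.
\end{lemma}

\begin{proof}
Let $g_\sigma$ be the gradient of $\psi$ on a lifted $d$-simplex $\sigma$. In the hyperbolic case we use the Lorentzian gradient. For a lifted simplex $\rho$ put
$$\Pi_\rho=\mathrm{conv}\{g_\sigma:\sigma\supset\rho\}.$$
By continuity of $\psi$, this polytope is parallel to the normal space of $\rho$, which is Euclidean in both geometries.

Strict convexity says that the normal fan of $\Pi_\rho$ is the fan induced by $\T$ on that normal space. In particular, for an edge $e$ the polytope $\Pi_e$ has dimension $d-1$. Its facets are the polytopes $\Pi_F$ for the triangles $F\supset e$, with outer unit normals $\nu_{e,F}$.

Let $c_F$ be the $(d-2)$-volume of $\Pi_F$. It is positive and invariant under deck transformations. The required identity is Minkowski's relation for the polytope $\Pi_e$.
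\end{proof}

Write $\alpha_{i,F}$ for the angle of the triangle $F$ at its vertex $i$.

\begin{lemma}\label{stationary}
Let $d\geq3$ and let $c_F$ be as in Lemma \ref{weights}. For every first-order variation of the edge lengths with $\dot K=0$, and every vertex $i$,
$$\sum_{F\ni i}c_F\,\dot\alpha_{i,F}=0.$$
\end{lemma}

\begin{proof}
Let $a_e\in T_iM$ be the unit direction of an edge $e\ni i$. We first show that the variations of the angles at $i$ are induced by velocities $\dot a_e\perp a_e$.

For a single $d$-simplex containing $i$, such velocities exist for its $d$ edge directions. They are unique up to adding a skew-adjoint map. A skew-adjoint map that vanishes on a hyperplane is zero. So a choice for one simplex determines a unique choice for an adjacent simplex containing $i$ that agrees with it on their $d-1$ common directions.

Continuing in this way around a $(d-2)$-simplex $\tau\ni i$ changes the velocities by $\pm\dot K_\tau$ times the unit infinitesimal rotation about $\tau$. This is zero by assumption. The link of $i$ is a sphere of dimension $d-1\geq2$, so these loops normally generate the fundamental group of its dual graph. The choices are therefore globally consistent. The $d$-simplices containing an edge $e$ are connected through facets containing $e$, so $\dot a_e$ is well defined.

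If $F$ has edges $e,e'$ at $i$, then
$$\dot\alpha_{i,F}=-\nu_{e,F}\cdot\dot a_e-\nu_{e',F}\cdot\dot a_{e'}.$$
Hence
$$\sum_{F\ni i}c_F\dot\alpha_{i,F}=-\sum_{e\ni i}\Big(\sum_{F\supset e}c_F\nu_{e,F}\Big)\cdot\dot a_e=0.\qedhere$$
\end{proof}

\subsection{Infinitesimal rigidity and finiteness}

Use the coordinates $u_i=\log r_i$ in Euclidean geometry and $u_i=\log\tanh(r_i/2)$ in hyperbolic geometry. For a nondegenerate triangle $F$, let $\Lambda_F$ be the Jacobian of its three angles with respect to its three coordinates $u_i$. The following result is due to Guo \cite{Guo} for $I\geq0$ and to Xu in general.

\begin{theorem}[\cite{X1}, Lemmas 2.6 and 3.7]\label{triangle}
Suppose that $I>-1$ satisfies (\ref{structure}) on $F$. In Euclidean geometry, $\Lambda_F$ is symmetric and negative semidefinite with kernel spanned by $(1,1,1)^T$. In hyperbolic geometry it is symmetric and negative definite.
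\end{theorem}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\dot u$ be a variation with $\dot K=0$, and let $\dot u_F$ be its restriction to the vertices of $F$. Multiply the identity of Lemma \ref{stationary} by $\dot u_i$ and sum over $i$. This gives
$$\sum_Fc_F\,\dot u_F^T\Lambda_F\dot u_F=0.$$
Every $c_F$ is positive, so by Theorem \ref{triangle} every term vanishes. In the hyperbolic case $\dot u=0$. In the Euclidean case $\dot u$ is constant on each triangle, hence constant on $M$, which we take to be connected. Conversely, scaling preserves $K$. This proves (1) and (2).

For the last assertion, normalize the Euclidean radii by $\sum_ir_i=1$. Then $K$ is an immersion at each packing in question, so each of them is an isolated point of $\{K=0\}$.

The sines and cosines of the dihedral angles are semialgebraic functions of the $r_i$ in the Euclidean case, and of the $e^{r_i}$ in the hyperbolic case. Thus the set of packing metrics with $K_\tau\in2\pi\mathbb Z$ for all $\tau$ is semialgebraic. On this set $K$ is locally constant, so $\{K=0\}$ is a union of its connected components. A semialgebraic set has finitely many components, and hence $\{K=0\}$ has finitely many isolated points.
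\end{proof}

\end{document}
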